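\documentclass[a4paper,12pt]{amsart}
\usepackage{hyperref,mathrsfs,amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\tD}{\mathscr{D}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic morphisms with smooth boundary values]{Harmonic morphisms on Heaven spaces\\ with smooth boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

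\section*{Abstract}
\begin{quote}
{\footnotesize Let $p$ be a point of an analytic three-dimensional conformal manifold $M^3$. We prove that all germs at $p$ of smooth horizontally weakly conformal maps to a surface extend to harmonic morphisms, on at least one side of $M^3$ in its $\Hc$(eaven)-space, if and only if no totally umbilical surface passes through $p$. The maps need be neither analytic nor submersive. On any $M^3$, a map has positive extensions to both sides exactly when it is analytic.}
\end{quote}

\section*{Introduction}

A \emph{harmonic morphism} is a map between Riemannian manifolds whose composition with any local harmonic function is again harmonic. Equivalently, it is harmonic and horizontally weakly conformal (see \cite{BW-book}).

Wood \cite{Wood} showed that a submersive harmonic morphism from an Einstein four-manifold to a surface is holomorphic for an integrable Hermitian structure. It is called \emph{positive} if that structure can be taken to induce the given orientation. LeBrun \cite{LeB} showed that an analytic conformal manifold $(M^3,c)$ is the conformal infinity of an anti-self-dual Einstein manifold, its \emph{$\Hc$-space}, which lies on both sides of $M^3$. Baird and Pantilie \cite{BP} combined these results to prove that an \emph{analytic} horizontally conformal \emph{submersion} from $M^3$ to a surface extends, locally and uniquely, to a positive harmonic morphism on the $\Hc$-space. The case of constant curvature is due to Baird and Wood \cite{BW-shear}.

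The proof in \cite{BP} complexifies the foliation by the fibres, so it needs both hypotheses. Non-analytic conformal foliations do exist. Baird and Eastwood \cite{BE} found them in $\R^3$, and identified the smooth conformal foliations of $\R^3$ with CR submanifolds of a hyperquadric. In relativity, Penrose observed that a twisting non-analytic shear-free congruence corresponds to a complex surface lying on only one side of this hyperquadric \cite[\S7.4]{PR}. We use both ideas below.

This leads to three questions. Does the extension exist at critical points? Does it exist for maps which are merely smooth? If so, on which side of $M^3$? \emph{We prove that a smooth horizontally weakly conformal map has a unique positive extension to at least one side, near every point, critical or not, which does not lie on a surface orthogonal to the fibres. It has one to both sides if and only if it is analytic, and a non-zero twist of the fibres determines a side to which it extends} (Theorem \ref{thm:main}). The exceptional surfaces are totally umbilical, and \emph{every totally umbilical surface gives rise to a map with no extension at all} (Theorem \ref{thm:sharp}).

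In Section 1 we show that a non-constant horizontally weakly conformal map from a three-manifold to a surface is, locally, a power of a submersion. For harmonic morphisms this is known (see \cite{BW-book}). Critical points of the maps considered here were studied earlier by Baird and Eastwood \cite{BE-sing}. The full text of that note was not available to us, and Section 1 may overlap with it. In Section 2 we reduce the extension problem to one for two CR functions on a hypersurface in $\C^2$. Section 3 contains the main results, followed by examples.

\section{Horizontally weakly conformal maps to surfaces}

Manifolds and maps are real and smooth, and `analytic' means real analytic. We write $Q^2$ for a conformal surface. In local arguments we identify it with an open set of $\C$ by an isothermal coordinate. Metrics are extended complex bilinearly.

\begin{defn}[see \cite{BW-book}]
A map $\phi:(M,h)\to Q^2$ is \emph{horizontally weakly conformal} if $h(\dif\phi,\dif\phi)=0$. Its \emph{order} at $p$ is the least $k\geq1$ such that some derivative of order $k$ is non-zero at $p$, and is infinite if there is no such $k$.
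\end{defn}

The first step is a version of Hadamard's three circles argument.

\begin{prop}\label{prop:finite}
A non-constant horizontally weakly conformal map $\phi$ from a connected Riemannian manifold to a surface has finite order at every point.
\end{prop}
\begin{proof}
The set of points of infinite order is closed, so it suffices to show that $\phi$ is constant near such a point $p$. Assume $\phi(p)=0$ and let $r$ be the distance from $p$. Choose $r_0<1/2$ so small that, on $0<r\leq r_0$, the function $r$ is smooth and $\nabla\dif r(e,e)\leq 1/r+1$ for all unit vectors $e\perp\partial_r$. The function $\psi(r)=\log r-2r$ satisfies
\[
\psi'>0\,,\qquad \psi''+(1/r+1)\psi'=-1/r-2<0\,.
\]
For each $n\geq1$, the function $|\phi|e^{-n\psi(r)}$ is continuous on $\{r\leq r_0\}$ and vanishes at $p$. Suppose that it has a positive maximum at an interior point $q$. Near $q$, write $\log\phi=u+iv$; this map is also horizontally weakly conformal. At $q$ we have $\grad u=n\psi'\partial_r\neq0$. Hence $e_1=\partial_r$ and $e_2=\grad v/|\grad v|$ are orthonormal, and $\grad\log\phi=n\psi'(e_1+ie_2)$.

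Differentiating $h(\dif\log\phi,\dif\log\phi)=0$ in the direction $e_1-ie_2$, and taking real parts, gives $\nabla\dif u(e_1,e_1)+\nabla\dif u(e_2,e_2)=0$. As $u-n\psi(r)$ has a maximum at $q$, we obtain
\[
0\leq n\bigl(\psi''+\psi'\,\nabla\dif r(e_2,e_2)\bigr)<0\,,
\]
a contradiction. Therefore $|\phi|\leq e^{n(\psi(r)-\psi(r_0))}\max_{r=r_0}|\phi|$. Letting $n\to\infty$ shows that $\phi=0$ on $\{r<r_0\}$.
\end{proof}

For the rest of this section, $\phi:(M^3,h)\to\C$ is a non-constant horizontally weakly conformal map on a connected three-manifold. By Proposition \ref{prop:finite}, its regular points are dense. We need the following fact.
\begin{quote}
(P) Every horizontally weakly conformal polynomial map $\R^3\to\C$ is a polynomial in a single null complex linear form.
\end{quote}
Indeed, such a map is harmonic \cite{ABB}, and a harmonic morphism $\R^3\to\C$ is an orthogonal projection to a plane followed by a weakly conformal map \cite{BW-Bern}.

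If $\phi$ has order $k$ at $x$, then its Taylor term of degree $k$ is horizontally weakly conformal on $T_xM$. By (P), it equals $\ell_x^{\,k}$ for a non-zero null linear form $\ell_x$.

\begin{lem}\label{lem:cont}
The complex line $\C\ell_x$ depends continuously on $x$.
\end{lem}
\begin{proof}
Let $x_n\to p$, let $k$ be the order at $p$, and put $\ell=\ell_p$. It suffices to prove that $\C\ell_{x_n}\to\C\ell$ along a subsequence, so we pass to subsequences freely. We may assume that the order at $x_n$ is a constant $m\leq k$. In fixed coordinates, let $T_{n,i}$ be the Taylor term of degree $i$ of $\phi$ at $x_n$, and let $a_{n,i}$ be its norm.

Call $j\in\{m,\ldots,k\}$ \emph{dominant} if $a_{n,j}>0$, the polynomials $T_{n,j}/a_{n,j}$ converge to a multiple of $\ell^j$, and there are positive numbers $r_n\to0$ with
\begin{equation}\label{e:dom}
a_{n,i}\,r_n^i\leq a_{n,j}\,r_n^j\qquad(1\leq i\leq k)\,.
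\end{equation}
As $T_{n,k}\to\ell^k$ and $a_{n,i}\to0$ for $i<k$, the index $k$ is dominant.

Suppose that $j>m$ is dominant, and put
\[
s_n=\max_{i<j}\,(a_{n,i}/a_{n,j})^{1/(j-i)}.
\]
Then $0<s_n\leq r_n$. So \eqref{e:dom} holds with $s_n$ in place of $r_n$, and with equality for some $i<j$, which we may take independent of $n$. Consider the maps
\[
y\longmapsto\frac{\phi(x_n+s_ny)-\phi(x_n)}{a_{n,j}\,s_n^j}\,.
\]
Their Taylor terms of degree at most $k$ are bounded. The remainder is $O(s_n)$ in $C^1$ on bounded sets, because $a_{n,j}s_n^j\geq a_{n,k}s_n^k$. Hence they subconverge in $C^1_{\rm loc}$ to a polynomial $T$, which is horizontally weakly conformal for $h_p$.

The part of degree $j$ of $T$ is a non-zero multiple of $\ell^j$. So, by (P), $T$ is a polynomial in $\ell$. Its part of degree $i$ is $\lim T_{n,i}/a_{n,i}$, and thus $i$ is dominant. By descent, $m$ is dominant. Since $T_{n,m}=\ell_{x_n}^{\,m}$, the lemma follows.
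\end{proof}

\begin{thm}\label{thm:normal}
Let $k$ be the order of $\phi$ at $p$. Then, near $p$, we have $\phi=\phi(p)+w^k$, where $w$ is a smooth horizontally conformal submersion to $\C$. If $\phi$ is analytic, then $w$ can be taken analytic.
\end{thm}
\begin{proof}
Assume $\phi(p)=0$ and $k\geq2$.

\emph{Step 1: near $p$, the zeros of $\phi$ form a smooth curve $\Gamma$, along which the order is $k$.}
Take coordinates $(z,s)\in\C\times\R$ centred at $p$, with $\ell_p=\dif z$. By Lemma \ref{lem:cont}, the real line $\ker\ell_x$ is spanned by a continuous vector field $Y$ with $\dif s(Y)=1$ and $Y_p=\partial_s$. Note that $\dif\phi(Y)=0$ everywhere.

Choose $\delta>0$ such that, on $\{|z|\leq\delta,\,|s|\leq\delta\}$, we have $|\dif z(Y)|\leq1$, and each $\ell_x$ maps the slice $\{s={\rm const}\}$ isomorphically onto $\C$, preserving orientation. Then every zero of $\phi$ is isolated in its slice, and its local degree there equals its order. Shrink $\delta$ so that $p$ is the only zero in the slice $s=0$. Choose $\varepsilon<\delta/3$ such that $\phi\neq0$ for $\delta/2\leq|z|\leq\delta$, $|s|\leq\varepsilon$. Then each slice with $|s|\leq\varepsilon$ contains finitely many zeros, and their orders add up to $k$.

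By Peano's theorem, each of these zeros is joined to the slice $s=0$ by an integral curve of $Y$. As $\phi$ is constant on it, this curve ends at $p$. Conversely, all integral curves through $p$ consist of zeros. By Kneser's theorem \cite[Ch.~II, \S4]{Hart}, the points of a given slice which are reached by integral curves from $p$ form a connected set. Hence each slice contains exactly one zero, and its order is $k$. These zeros lie on $\{\partial_z^{k-1}\phi=0\}$, which near $p$ is a smooth graph over the $s$-axis. This proves the claim, and shows that $\Gamma$ is tangent to $Y$.

\emph{Step 2: a formal root along $\Gamma$.}
Choose new coordinates in which $\Gamma=\{z=0\}$ and $h=|\dif z|^2+\dif s^2$ at the points of $\Gamma$. Along $\Gamma$, the null form $\ell_x$ annihilates $\partial_s$. So, after replacing $z$ by $\bar z$ if necessary, $\phi=(a(s)z)^k+O(|z|^{k+1})$, with $a$ smooth and nowhere zero.

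Put $w_1=az$. Suppose that we have a smooth $w_j=az+O(|z|^2)$ with
\[
E:=\phi-w_j^k=R+O(|z|^{k+j+1})\,,
\]
where $R$ is a homogeneous polynomial of degree $k+j$ in $z,\bar z$, with coefficients smooth in $s$. Then
\[
0=k^2w_j^{2k-2}\,h(\dif w_j,\dif w_j)+2kw_j^{k-1}\,h(\dif w_j,\dif E)+h(\dif E,\dif E)\,.
\]
The last two terms add up to $4ka(az)^{k-1}R_{\bar z}+O(|z|^{2k+j-1})$. Hence $h(\dif w_j,\dif w_j)=O(|z|^j)$, and comparing terms of degree $2k+j-2$ shows that $z^{k-1}$ divides $R_{\bar z}$. So $z^{k-1}$ divides $R$, and
\[
w_{j+1}=w_j+\frac{R}{k(az)^{k-1}}
\]
is smooth and satisfies $\phi-w_{j+1}^k=O(|z|^{k+j+1})$.

\emph{Step 3: conclusion.}
By Borel's lemma, there is a smooth $w_\infty=az+O(|z|^2)$ such that $\phi-w_\infty^k$ vanishes to infinite order along $\Gamma$. As $|w_\infty|$ is comparable to $|z|$, the quotient $\phi/w_\infty^k$ extends smoothly over $\Gamma$, with value $1$. Put $w=w_\infty(\phi/w_\infty^k)^{1/k}$. This is a submersion near $p$ with $w^k=\phi$. It is horizontally conformal off $\Gamma$, hence everywhere.

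Now let $\phi$ be analytic. In analytic coordinates with $\ell_p=\dif z$, treat $z,\bar z,s$ as independent variables. The Taylor series of $w$ is a formal unit times $z-b(\bar z,s)$. So $(z-b)^k$ is the Weierstrass polynomial of the convergent series $\phi$, and therefore $b$ converges. Thus $\phi$ is an analytic unit times $(z-b)^k$. It has an analytic $k$-th root, which is again a horizontally conformal submersion.
\end{proof}

Consequently, $\ker\dif\phi$ extends over the critical points to a smooth conformal foliation $\V$ by curves, given locally by $\ker\dif w$.

\begin{defn}
Let $M^3$ be oriented, and let $(U,e_1,e_2)$ be a positive orthonormal frame with $U$ tangent to $\V$. The \emph{twist} of $\phi$ is $\tau=h([e_1,e_2],U)$. A \emph{horizontal surface} of $\phi$ is a surface in $M^3$ which is everywhere orthogonal to $\V$.
\end{defn}

The twist does not depend on the frame, and its sign depends only on the conformal class of $h$ and the orientation.

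Recall that a unit vector field $U$ generates a conformal foliation if and only if the endomorphism $X\mapsto\nabla_XU$ of $U^\perp$ commutes with rotation through a right angle. Such a foliation is locally given by a horizontally conformal submersion to $\C$. On a horizontal surface this endomorphism is also symmetric, hence scalar. So \emph{horizontal surfaces are totally umbilical}.

\section{Twistor spaces along the conformal infinity}

From now on, $(M^3,c)$ is a connected analytic Riemannian conformal manifold. As our problem is local, we assume that it is oriented. By \cite{LeB}, it is a totally umbilical hypersurface $\{t=0\}$ of an oriented analytic Riemannian manifold $(N^4,\bar g)$ with the following properties. The function $t$ is analytic with $\dif t\neq0$, the metric $h$ induced on $M^3$ belongs to $c$, the Weyl tensor satisfies $W^+=0$, and $g=t^{-2}\bar g$ is Einstein on $H=N\setminus M$. The manifold $(H,g)$ is the $\Hc$-space.

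Let $H_\pm=\{\pm t>0\}$, and let $\nu$ be the unit normal of $M^3$ pointing into $H_+$. We label the sides so that $\nu$, followed by a positive frame of $M^3$, is a positive frame of $N^4$.

On its regular set, a harmonic morphism from an open set of $H$ to $\C$ is holomorphic for exactly one positive and one negative almost Hermitian structure. It is \emph{positive} (\emph{negative}) if the first (second) of these is integrable. By \cite{Wood}, a submersive harmonic morphism on a connected open set of $H$ is positive or negative.

\begin{defn}
An \emph{extension to $H_+$ at $p$} of a map $\phi:M^3\to Q^2$ is a continuous map $\Phi:V\cap(H_+\cup M)\to Q^2$, where $V$ is a neighbourhood of $p$ in $N^4$, which equals $\phi$ on $V\cap M$ and is a harmonic morphism on $V\cap H_+$. Extensions to $H_-$ are defined likewise.
\end{defn}

\begin{lem}\label{lem:reg}
Let $V\subseteq N^4$ be open.

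{\rm(a)} Let $\Phi$ be a continuous function on $V\cap(H_\pm\cup M)$ which is $g$-harmonic on $V\cap H_\pm$ and has a smooth restriction $\phi$ to $V\cap M$. Then $\Phi$ is smooth up to $M$, and $\nu(\Phi)=0$.

{\rm(b)} A smooth function on $V$ which is $g$-harmonic on $V\cap H$ is analytic.
\end{lem}
\begin{proof}
The Paneitz operator $\mathcal P$ of $\bar g$ has principal part $\Delta_{\bar g}^2$ and analytic coefficients. It is conformally covariant \cite{Pan}, and $g$ is Einstein, so on $H$ we have $t^4\mathcal P=(\Delta_g-\tfrac16{\rm Scal}_g)\Delta_g$. Hence $\mathcal P$ annihilates $g$-harmonic functions. Now (b) follows from the analyticity of solutions of analytic elliptic equations.

For (a), we may take $\Phi$ real and work in $H_+$. Choose coordinates $(t,x)$, centred at a given point of $V\cap M$, with $x$ constant along the gradient lines of $t$. From
\[
\Delta_g=t^2\Delta_{\bar g}-2t\,\bar g(\dif t,\dif\,\cdot\,)
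\]
we see that $\Delta_g\chi=O(t^2)$ for smooth functions $\chi$ of $x$ alone. We also see that $\Delta_g(t^2)\leq-c_0t^2$, with $c_0>0$, on a small box $\{0<t<\delta,\ |x|<\delta\}$.

Put $u=\Phi-\phi(x)$. Take $\chi(x)\geq0$ which vanishes for $|x|\leq\delta/2$ and exceeds $\sup|u|$ for $|x|=\delta$. For large $A$, the functions $At^2+\chi\pm u$ are superharmonic in the box and non-negative on its boundary. Hence $u=O(t^2)$ for $|x|\leq\delta/2$.

Since $t^{-2}\Delta_gu=-\Delta_{\bar g}\phi$ is smooth up to $M$, interior Schauder estimates on balls of radius comparable to $t$ give $\partial u=O(t)$ and $\partial^2u=O(1)$. So $u$ is a weak solution, of class $W^{2,2}$, of $\mathcal Pu=-\mathcal P\phi$, with $u=\nu(u)=0$ on $M$. By boundary regularity for the Dirichlet problem for strongly elliptic operators \cite{Nir}, it is smooth up to $M$.
\end{proof}

Let $\pi:Z\to N^4$ be the bundle of positive orthogonal complex structures, and put $P=\pi^{-1}(M)$. Using the Levi-Civita connection $\bar\nabla$ of $\bar g$, we write tangent vectors at $J\in Z$ as pairs $(X,A)$. Here $X\in TN$, and $A$ is a skew endomorphism anticommuting with $J$. We use the following standard facts (see \cite[Ch.~13]{Besse}, \cite[Ch.~7]{BW-book}).
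\begin{itemize}
\item The almost complex structure $\JJ(X,A)=(JX,JA)$ is integrable.
\item A local section $J$ of $Z$ is integrable if and only if its image is a complex surface. Then $\pi$ maps this surface biholomorphically to its base, endowed with $J$.
\item The horizontal distribution $\tD$ of the Levi-Civita connection of $g$ is holomorphic on $Z\setminus P$.
\end{itemize}
The formula for a conformal change of metric gives
\[
\tD=\bigl\{(X,A):tA+[B_X,J]=0\bigr\},\qquad B_XY=\bar g(X,Y)\grad t-Y(t)X\,.
\]
On $P$, this equation says that $X\in{\rm span}(\nu,J\nu)$, so it has constant rank on $Z$. Thus $\tD$ extends smoothly, and hence holomorphically, over $P$ (cf.\ \cite{LeB,BP}). Locally, $\tD=\ker\theta$ for a holomorphic one-form $\theta$.

The map $J\mapsto U=J\nu$ identifies $P$ with the unit tangent bundle of $M^3$. So a unit vector field $U$ is the same as a section $\sigma$ of $P$, and
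\begin{equation}\label{e:leg}
\theta\bigl(\dif\sigma(U)\bigr)=0\,.
\end{equation}
We write $U^\perp$ for the orthogonal complement of $U$ in $TM$.

\begin{lem}[cf.\ \cite{BE}, \cite{LeB-CR}]\label{lem:CR}
The field $U$ generates a conformal foliation if and only if every tangent space of $\Sigma=\sigma(M)$ contains a complex line. This line is then $\dif\sigma(U^\perp)$. Also, the unit normal of a totally umbilical surface of $M^3$ lifts that surface to a complex curve of $Z$.
\end{lem}
\begin{proof}
A complex line tangent to $\Sigma$ must project to $TM\cap J(TM)=U^\perp$. For $X\in U^\perp$ we have $\dif\sigma(X)=(X,\bar\nabla_XJ)$. As $M^3$ is umbilical, $\bar\nabla_X\nu=\lambda X$ for a function $\lambda$, and so
\begin{equation}\label{e:shape}
(\bar\nabla_XJ)\nu=\nabla_XU-\lambda JX\,.
\end{equation}
The map $A\mapsto A\nu$ is a complex linear isomorphism from the vertical space onto $U^\perp$. Hence $\dif\sigma(U^\perp)$ is complex if and only if $X\mapsto\nabla_XU$ commutes with $J$. The same computation applies to a field $U$ defined only along a surface orthogonal to it.
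\end{proof}

Let $w$ be a horizontally conformal submersion to $\C$, defined near $p\in M^3$. Let $U$ be the unit vector field tangent to its fibres for which $(U,\grad\re w,\grad\im w)$ is positive. Let $\sigma$ be the corresponding section, $\Sigma$ its image, and $o=\sigma(p)$. By Lemma \ref{lem:CR}, $\Pi=T_o\Sigma+\JJ T_o\Sigma$ is a complex plane, and $\dif\pi$ maps it isomorphically onto $T_pN$.

Call holomorphic coordinates $(z_1,z_2,z_3)$ centred at $o$ \emph{adapted} if $\partial/\partial z_3$ is tangent at $o$ to the fibre of $\pi$. In such coordinates, $(z_1,z_2)\circ\sigma$ embeds a neighbourhood of $p$ as a real hypersurface $\Sigma'\subseteq\C^2$, whose complex tangent spaces are $(U^\perp,J)$. Thus $w$ and $f=z_3\circ\sigma$ are CR functions on $\Sigma'$, and the complex curves in $\Sigma'$ are the horizontal surfaces. Let $\Omega_+$ be the side of $\Sigma'$ into which $-iU$ points, and let $\Omega_-$ be the other side.

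We say that a smooth CR function \emph{extends} to a side if, near $0$, it is the boundary value of a function which is holomorphic on that side and smooth up to $\Sigma'$. We shall use the following results on smooth hypersurfaces $\Sigma'\ni0$ of $\C^2$. For the first two, and for smoothness up to the boundary in all cases, see \cite{BER}.
\begin{itemize}
\item[(E1)] A holomorphic function on a connected side, with zero boundary values on an open piece of $\Sigma'$, vanishes identically. Extensions to both sides join to a holomorphic function. An analytic CR function on an analytic hypersurface extends to both sides.
\item[(E2)] (Lewy) Let $X$ be a complex tangent vector field. If $-i[X,iX]$ is transverse to $\Sigma'$ at $0$, then all CR functions extend to the side into which it points.
\item[(E3)] (Tr\'epreau \cite{Tre}) If $\Sigma'$ contains no complex curve through $0$, then there is a side to which all CR functions on $\Sigma'$ extend.
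\item[(E4)] (Baouendi and Treves \cite{BT}) Let $\Sigma'$ be given by
\[
\re z_1=q(z_2)+O\bigl(|z_2|^{d+1}+|z_2|\,|\im z_1|\bigr)\,,
\]
where $q$ is a real homogeneous polynomial of degree $d$ in $z_2,\bar z_2$. If $q$ is positive (negative) on an open sector of angle greater than $\pi/d$, then all CR functions extend to the side on which $\re z_1$ is larger (smaller).
\end{itemize}

\begin{prop}\label{prop:red}
The submersion $w$ has a positive extension to $H_\pm$ at $p$ if and only if both $f$ and $w$ extend to $\Omega_\pm$. The germ of this extension is unique. If positive extensions exist on both sides, they join to an analytic map near $p$.
\end{prop}
\begin{proof}
Let $\tilde f$ and $\tilde w$ extend $f$ and $w$ to $\Omega_+$. The graph $S$ of $\tilde f$ is a complex surface with boundary $\Sigma$, and $T_oS=\Pi$. We have $\dif\pi(-\JJ\,\dif\sigma(U))=-JU=\nu$. So, near $o$, the map $\pi|_S$ is a diffeomorphism onto a neighbourhood of $p$ in $H_+\cup M$. Its inverse is a section $J$ which is integrable on $H_+$. The map $\Phi=\tilde w\circ(\pi|_S)^{-1}$ extends $w$, is a submersion near $p$, and is $J$-holomorphic. In particular, it is horizontally conformal.

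Along $\Sigma$, the forms $\dif\tilde w$ and $\theta$ are complex linear on the two-dimensional space $TS$. By \eqref{e:leg}, both annihilate $\dif\sigma(U)\neq0$. So the holomorphic two-form $\dif\tilde w\wedge\theta$ on $S$ vanishes along $\Sigma$, and hence identically, by (E1). This means that $J$ is parallel along the fibres of $\Phi$, for the Levi-Civita connection $\nabla^g$ of $g$. For $X$ tangent to the fibres, we get
\[
\nabla^g_XX+\nabla^g_{JX}JX=J[JX,X]\,,
\]
which is again tangent to them. The fibres are therefore minimal. By the Baird--Eells criterion (see \cite{BW-book}), a horizontally conformal submersion to a surface with minimal fibres is a harmonic morphism. So $\Phi$ is a positive extension of $w$.

Conversely, let $\Phi$ be a positive extension to $H_+$. By Lemma \ref{lem:reg}, it is smooth up to $M$ and $\nu(\Phi)=0$. So it is a submersion near $p$, and its positive Hermitian structure is smooth up to $M$, where it equals $\sigma$. The image of this structure is a complex surface $S$ with boundary $\Sigma$, and $T_oS=\Pi$. Thus $S$ is a graph over $\Omega_+$, and the functions $z_3$ and $\Phi\circ\pi$ on $S$ extend $f$ and $w$. By (E1), these extensions are unique, and they determine $\Phi$.

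The same arguments apply to $H_-$. If $f$ and $w$ extend to both sides, then they are holomorphic near $0$, and the above construction gives an analytic map on a neighbourhood of $p$ in $N^4$.
\end{proof}

\section{Extensions to $\Hc$-spaces}

We keep the notations of Section 2. Given a map $\phi$ on $M^3$, let $M_\pm$ be the open set of points at which it has a positive extension to $H_\pm$.

\begin{thm}\label{thm:main}
Let $\phi:(M^3,c)\to Q^2$ be any non-constant smooth horizontally weakly conformal map, with twist $\tau$, and let $p\in M^3$.

{\rm(i)} The positive extensions to $H_\pm$ are unique as germs. Hence they define one harmonic morphism on a one-sided neighbourhood of $M_\pm$. It is smooth up to $M_\pm$.

{\rm(ii)} We have $p\in M_+\cap M_-$ if and only if $\phi$ is analytic near $p$. The two extensions then join to an analytic map.

{\rm(iii)} If $\tau(p)>0$ then $p\in M_+$, and if $\tau(p)<0$ then $p\in M_-$.

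{\rm(iv)} If no horizontal surface passes through $p$, then $p\in M_+\cup M_-$.

{\rm(v)} If $c$ is conformally flat, $\tau(p)=0$, and no horizontal surface passes through $p$, then $\phi$ is analytic near $p$.
\end{thm}
\begin{proof}
Normalise $\phi(p)=0$ and write $\phi=w^k$, as in Theorem \ref{thm:normal}. The maps $\phi$ and $w$ have the same twist and the same horizontal surfaces. The $k$-th power of a positive extension of $w$ is a positive extension of $\phi$.

(i) Take two positive extensions on a connected one-sided neighbourhood of $p$. By Proposition \ref{prop:red}, they agree near each regular point of $\phi$, and such points are dense in $M^3$. Harmonic functions on $H$ are analytic, so the two extensions agree everywhere. Smoothness is Lemma \ref{lem:reg}(a).

(ii) If $\phi$ is analytic, we take $w$ analytic. Then $\Sigma'$ and $f$ are analytic, and we apply (E1) and Proposition \ref{prop:red}.

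Conversely, suppose that positive extensions exist on both sides. They join to a continuous map $\Phi$, which is smooth up to $M$ from each side. By Proposition \ref{prop:red}, $\Phi$ is analytic near each regular point of $\phi$. So its one-sided derivatives of all orders agree on a dense subset of $M$ near $p$, and hence on all of $M$ near $p$. Thus $\Phi$ is smooth, and it is analytic by Lemma \ref{lem:reg}(b).

(iii) Modulo $U^\perp$, we have $[e_1,Je_1]=\tau U$. By (E2), the functions $f$ and $w$ extend to $\Omega_+$ if $\tau(p)>0$, and to $\Omega_-$ if $\tau(p)<0$. Now apply Proposition \ref{prop:red}.

(iv) There is no complex curve in $\Sigma'$ through $0$. By (E3), $f$ and $w$ extend to a common side, and Proposition \ref{prop:red} applies.

(v) Locally, $M^3=\R^3\subseteq\R^4=N^4$, and $Z$ is open in $\C P^3$. After a Euclidean motion, the affine coordinates of \cite[\S7]{BE} are adapted at $o$, and $P=\{\re(z_1+z_2\bar z_3)=0\}$. Hence $\Sigma'$ satisfies
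\[
\re z_1=-\re(z_2\bar f\,)\,,
\]
and $(z_2,\im z_1)$ are coordinates on it. As $f$ is CR, we have $\dif f=\alpha\,\dif z_1+\beta\,\dif z_2$ on $\Sigma'$, with $\alpha,\beta$ smooth. Put $\mu=\beta(0)$. The Levi form of $\Sigma'$ at $0$ is a non-zero multiple of $\re\mu$, so $\tau(p)=0$ gives $\re\mu=0$.

Let $F(\zeta)$ be the value of $f-\mu z_2$ at the point of $\Sigma'$ where $z_2=\zeta$ and $\im z_1=0$. At this point $z_1=-\re(\zeta\bar F)$. Therefore $F(0)=0$, $\dif F(0)=0$, and
\[
F_{\bar\zeta}=\alpha\,\frac{\partial z_1}{\partial\bar\zeta}
=-\frac{\alpha}{2}\bigl(F+\bar\zeta F_{\bar\zeta}+\zeta\,\overline{F_\zeta}\,\bigr)\,.
\]
So, near $0$,
\begin{equation}\label{e:belt}
|F_{\bar\zeta}|\leq C\bigl(|F|+|\zeta|\,|F_\zeta|\bigr)\,.
\end{equation}
By the similarity principle of Bers and Nirenberg \cite{BN}, near $0$ we can write $F=e^u\,F_0\circ\kappa$, with $u$ bounded, $F_0$ holomorphic and $\kappa$ quasiconformal. As $\kappa^{-1}$ is H\"older continuous, $F$ either vanishes identically or vanishes to a finite order $m\geq2$ at $0$.

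In the first case $\Sigma'$ contains the complex curve $z_1=0$, which is excluded. In the second, \eqref{e:belt} shows that the leading Taylor term of $F$ is holomorphic, say $b\zeta^m$ with $b\neq0$. Then $\Sigma'$ is given by
\[
\re z_1=-|z_2|^2\re(bz_2^{m-1})+O\bigl(|z_2|^{m+2}+|z_2|\,|\im z_1|\bigr)\,.
\]
The leading polynomial has degree $m+1$. It takes each sign on a sector of angle $\pi/(m-1)>\pi/(m+1)$. By (E4), $f$ and $w$ extend to both sides. So $w$ is analytic near $p$, by Proposition \ref{prop:red}.
\end{proof}

Next, we show that the exception in (iv) cannot be removed, even if we allow extensions which are not positive. We use the following construction.

Take adapted coordinates at a point $o\in P$ over $p$. Let $G$ be a smooth complex function on $\C$ with $G(0)=0$ and $\dif G(0)=0$. By the implicit function theorem, near $o$ the set
\[
\Sigma_G=P\cap\{z_3=G(z_2)\}
\]
is the image of a smooth section $\sigma_G$ over $M^3$. Its tangent space at $o$ does not depend on $G$. Suppose that $G$ is holomorphic near $z_2(\sigma_G(x))$ for a dense set of points $x$. Near each such point, $\Sigma_G$ is a real hypersurface of a complex surface. By Lemma \ref{lem:CR} and continuity, $\sigma_G$ is then the section of a smooth horizontally conformal submersion $w_G$, defined near $p$.

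\begin{thm}\label{thm:sharp}
For $p\in M^3$, the following assertions are equivalent.

{\rm(i)} No totally umbilical surface of $(M^3,c)$ passes through $p$.

{\rm(ii)} Every non-constant germ at $p$ of a smooth horizontally weakly conformal map to a surface has a positive extension to $H_+$ or to $H_-$.

{\rm(iii)} Every germ at $p$ of a smooth horizontally conformal submersion to $\C$ has an extension, positive or not, to $H_+$ or to $H_-$.
\end{thm}
\begin{proof}
Horizontal surfaces are totally umbilical, so (i) implies (ii) by Theorem \ref{thm:main}(iv). Clearly, (ii) implies (iii).

Let $L$ be a totally umbilical surface through $p$. We construct a submersion with no extension. By Lemma \ref{lem:CR}, $L$ lifts to a complex curve in $P$ which is not tangent to the fibres of $\pi$. Choose adapted coordinates, at its point $o$ over $p$, in which this curve is $\{z_2=z_3=0\}$. It lies in every $\Sigma_G$. So $\dif z_2(T_o\Sigma_G)$ is a real line, and after rotating $z_2$ we may assume that it is $\R$.

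Write $z_2\circ\sigma_G=\xi+i\eta$. Then $\xi$ is a defining function of $L$, whilst $\eta$ vanishes on $L$ and $\dif\eta_p=0$. Hence $|\eta|\leq|\xi|/2$ near $p$.

Let $\chi$ be a smooth function, supported in $(-\pi/3,\pi/3)$ and equal to $1$ on $[-\pi/4,\pi/4]$. Put
\[
G_j(\zeta)=j\zeta^2+\chi(\arg\zeta)\,e^{-1/\zeta}\qquad(j=1,\ldots,5)\,,
\]
with $G_j(0)=0$. Each $G_j$ is smooth on $\C$, and is holomorphic near every $\zeta\neq0$ with $|\im\zeta|\leq|\re\zeta|/2$. So we obtain five horizontally conformal submersions $w_j=w_{G_j}$, with unit vector fields $U_j$. At each point near $p$ and off $L$, the five vectors $U_j$ are distinct, since $G_i(z_2)=G_j(z_2)$ with $i\neq j$ forces $z_2=0$.

No $w_j$ has a positive extension. Otherwise, by Proposition \ref{prop:red}, the CR function $f-jz_2^2$ would extend to a side of $\Sigma'$. This function vanishes where $\xi<0$, and equals $e^{-1/z_2}\neq0$ where $\xi>0$, which contradicts (E1).

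Suppose that every $w_j$ has an extension to some side. By Lemma \ref{lem:reg}, these extensions are smooth up to $M$ and submersive near $p$. So they are negative, by Wood's theorem. Their negative Hermitian structures $J_j$ are integrable, continuous up to $M$, and satisfy $J_j\nu=-U_j$ on $M$. There are two cases.

If $W^-$ vanishes near $p$, then $g$ is locally a constant multiple of $x_0^{-2}(\dif x_0^2+\cdots+\dif x_3^2)$, with $M=\{x_0=0\}$. The reflection $x_0\mapsto-x_0$ turns a negative extension into a positive one, a contradiction.

Otherwise, by analyticity, the tensor $W^-$ of $\bar g$ equals $t^nK$ near $p$, where $n\geq0$ and $K$ is an analytic tensor which is non-zero on a dense subset of $M$. For an integrable negative Hermitian structure, the quadratic form $W^-$ vanishes on the null line $\Lambda^{2,0}\subseteq\Lambda^-\otimes\C$ (see \cite{AG}). By continuity, along $M$ the form $K$ vanishes on the five null lines of the $J_j$. These lines are distinct off $L$. But a non-zero trace-free quadratic form on $\C^3$ vanishes on at most four null lines, as two distinct conics, one of them smooth, meet in at most four points. This contradiction shows that (iii) implies (i).
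\end{proof}

\begin{rem}
1) For an analytic submersion, parts (i) and (ii) of Theorem \ref{thm:main} give the real case of the extension theorem of \cite{BP}. They show that it holds for all non-constant analytic horizontally weakly conformal maps, and that no non-analytic map satisfies its two-sided conclusion.

2) For hyperbolic space, Theorem \ref{thm:main} gives a complete criterion at every point $p$ which does not lie on a horizontal piece of a round sphere or plane. Namely, $p\in M_\pm$ if and only if $\pm\tau(p)>0$ or $\phi$ is analytic near $p$. On any $M^3$, the same criterion holds wherever $\tau(p)\neq0$.

3) If $c$ is not conformally flat and $\tau(p)=0$, we do not determine which side occurs in Theorem \ref{thm:main}(iv). The corresponding question for CR functions is listed as open in \cite{MP}. Nor do we decide which non-analytic maps extend at the points of their horizontal surfaces.
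\end{rem}

\begin{exm}
The non-round Berger spheres and the Heisenberg group contain no totally umbilical surfaces, even locally \cite{ST}. So, for these manifolds, \emph{every} smooth horizontally weakly conformal map from an open set to a surface is, near \emph{every} point, the boundary value of a harmonic morphism on one side. The $\Hc$-spaces of the Berger spheres are given by the metrics of Pedersen \cite{Ped}.
\end{exm}

\begin{exm}[cf.\ \cite{BE}]
At every point $p$ of every $(M^3,c)$, there are maps of any prescribed order which have a positive extension to one side only.

Choose $o\in P$ over $p$, and adapted coordinates at $o$. The tangent plane at $o$ of $\{z_3=0\}$ may be the graph of any complex linear map from $T_pN$ to the vertical space. By \eqref{e:shape}, we can thus prescribe $\nabla_{e_1}U\in U^\perp$ at $p$ for the analytic section $\sigma_0$ given by $G=0$. So we can arrange that its twist $\tau=-2h(\nabla_{e_1}U,e_2)$ is positive at $p$. The corresponding hypersurface of $\C^2$ is then strictly pseudoconvex at $0$. After a holomorphic change of $(z_1,z_2)$, we have $\re z_2\geq c_0(|z_1|^2+|z_2|^2)$ on it, with $c_0>0$.

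Let $G(\zeta)=\chi(\arg\zeta)\exp(-\zeta^{-1/3})$, where now $\chi$ is supported in $(-\pi,\pi)$ and equals $1$ on $[-\pi/2,\pi/2]$. As $G$ vanishes to infinite order at $0$, the sections $\sigma_G$ and $\sigma_0$ have the same Taylor series at $p$. Hence $\re z_2>0$ on $\Sigma_G\setminus\{o\}$ near $o$. So $w_G$ is defined, and has positive twist at $p$; we normalise it by $w_G(p)=0$.

The sections $\sigma_G$ and $\sigma_0$ differ away from $p$, so $\sigma_G$ is not analytic at $p$. By Theorem \ref{thm:normal}, none of the maps $w_G^k$, $k\geq1$, is analytic near $p$. By Theorem \ref{thm:main}, each of them has a positive extension to $H_+$ at $p$, and none to $H_-$.
\end{exm}

\end{document}
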